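\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Well-posedness without symmetry for the viscous shallow water system with large $\mbox{bmo}^{-1}(\R^N)$ momentum and initial density in $L^\infty(\R^N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier-Stokes equations with viscosities $\mu(\rho)=\mu\rho$, $\lambda(\rho)=0$ in any dimension $N\geq2$. The initial density $\rho_0$ and the initial value of the effective velocity $v=u+2\mu\n\ln\rho$ are merely bounded and measurable. Thus $\rho_0$ may have jumps of any size, and the initial momentum is a large element of $\mbox{bmo}^{-1}(\R^N)$. Haspot constructed weak solutions for such data under radial symmetry and left their uniqueness open. We remove the symmetry assumption, and we prove uniqueness and weak-$*$ stability. We also identify the admissible densities: a solution with $\sqrt t\,u$ bounded and with bounded local $L^p$ averages of $v$ exists if and only if $\rho_0$ is a doubling weight. This covers every density which is bounded above and away from zero, and many densities with vacuum. The solution is global if the Bresch-Desjardins entropy is small compared with $\mu^N$, or if the data are periodic with a period which is small compared with $\mu$. The proof rests on a cancellation, by which a Riesz transform of $v$ is transported up to smoother terms, and on the John-Nirenberg inequality in Lagrangian coordinates.
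\end{abstract}

\section{Introduction}
This paper concerns the viscous shallow water system in $\R^N$, $N\geq2$:
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\nu\dv(\rho D(u))+\n P(\rho)=0.
\end{cases}
\end{equation}
The unknowns are the density $\rho\geq0$ and the velocity $u$, and $\nu=2\mu>0$. We write $(\n u)_{ij}=\p_ju_i$ and $(\dv F)_i=\p_jF_{ij}$. The symmetric and antisymmetric parts of $\n u$ are $D(u)$ and $A(u)$. The pressure satisfies $P\in C^1([0,\infty))\cap C^\infty((0,\infty))$ and $P(0)=0$, which includes every $\gamma$ law with $\gamma\geq1$.

We use three other forms of (\ref{NS}). Put
$$\va=\ln\rho,\qquad D_t=\p_t+u\cdot\n,\qquad L=\tfrac12(\D+\n\dv),\qquad H(s)=\int_0^sP'(e^\theta)\,d\theta .$$
Where $\rho>0$, the system reads
\begin{equation}\label{equ}
D_t\va+\dv u=0,\qquad D_tu-\nu Lu=\nu D(u)\n\va-\n H(\va).
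\end{equation}
Adding $\nu$ times the gradient of the first equation to the second gives the equation of the effective velocity $v=u+\nu\n\va$ (see \cite{BD,H}):
\begin{equation}\label{eqv}
\rho D_tv-\nu\dv(\rho A(v))+\n P(\rho)=0,\qquad A(v)=A(u).
\end{equation}
Finally, as in \cite{H}, the density and the momentum $m=\rho u=\rho v-\nu\n\rho$ solve
\begin{equation}\label{eqm}
\p_t\rho-\nu\D\rho+\dv(\rho v)=0,\qquad \p_tm-\nu Lm+\dv(m\odot v)+\n P(\rho)=0,
\end{equation}
with $m\odot v=\frac12(m\otimes v+v\otimes m)$. Let $\Pi(\rho)=\rho\int_1^\rho(P(s)-P(1))s^{-2}ds$. Regular solutions which are periodic, or tend to $(1,0)$ at infinity, satisfy the energy identity and the Bresch-Desjardins (BD) identity \cite{BD}:
\begin{align}
&\frac d{dt}\int\Big(\frac12\rho|u|^2+\Pi(\rho)\Big)+\nu\int\rho|D(u)|^2=0,\label{energy}\\
&\frac d{dt}\int\Big(\frac12\rho|v|^2+\Pi(\rho)\Big)+\nu\int\rho|A(u)|^2+\nu\int\rho P'(\rho)|\n\va|^2=0.\label{BD}
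\end{align}

Up to the pressure term, (\ref{NS}) is invariant under $(\rho,u)\mapsto(\rho,lu)(l^2t,lx)$. For the incompressible equations, Koch and Tataru \cite{KT} proved well-posedness for small data in the critical space $\mbox{BMO}^{-1}$, and locally in time in $\mbox{bmo}^{-1}$, by means of the norm
$$\|u\|_{{\cal E}_T}=\sup_{0<t<T}\sqrt t\,\|u(t)\|_{L^\infty}+\sup_{x,\;0<t<T}\Big(t^{-\frac N2}\int_0^t\!\int_{B(x,\sqrt t)}|u|^2\Big)^{\frac12}.$$
The corresponding space for the density is $L^\infty$, and it contains discontinuous functions. Two questions are raised in \cite{H}. Is there a theory of strong solutions which allows such densities? And do the discontinuities persist?

The theory in critical Besov spaces \cite{Da1,CMZ,Da2} requires a continuous density. The weak solutions of \cite{LX,VY} require $\n\sqrt{\rho_0}\in L^2$, which also excludes jumps. For constant viscosities, discontinuous densities are treated in \cite{Hoff,DFP,DM}. When the shear viscosity depends on $\rho$, the leading coefficient of the momentum equation is itself discontinuous. In that case Zodji \cite{Z} obtained existence and uniqueness for densities which are H\"older continuous on both sides of a regular interface.

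Haspot \cite{H} proposed to assume that $\rho_0$ and $v_0$ are bounded. The momentum $m_0=\rho_0v_0-\nu\n\rho_0$ then belongs to $\mbox{bmo}^{-1}$, and it need not be small at any scale. He constructed weak solutions whose density is regularized at once, in dimension one and for radial data in dimensions two and three. The symmetry is essential in his argument. It gives $A(v)=0$, so that (\ref{eqv}) is a transport equation and $v$ can be estimated in $L^\infty$. A transport equation for the radial effective velocity also underlies the recent global results for large smooth symmetric data \cite{CZZ,HMZ,HLM,HM}. Without symmetry, (\ref{eqv}) directly provides only the $L^2$ estimate (\ref{BD}). In the presence of capillarity the system is fully parabolic, and a Koch-Tataru theorem holds under a smallness condition \cite{HK}.

We prove existence and uniqueness for Haspot's data with neither symmetry nor smallness, provided that $\rho_0$ is a doubling weight. We compare the solution with the pair
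\begin{equation}\label{quasi}
h=e^{\nu t\D}\rho_0,\qquad U=-\nu\n\ln h,
\end{equation}
which solves (\ref{NS}) with $P=0$. This is the quasi-solution of \cite{HQ}. The difficulty is that $\n U$ is of size $C/t$ with $C$ large. This is not integrable at $t=0$, so Gronwall's lemma gives neither an $L^p$ bound for $v$ nor uniqueness. We overcome it in three steps.
\begin{itemize}
\item We apply a Riesz transform $\cR$ to (\ref{eqv}). Since $\sum_i\cR_i^2=-1$ at high frequencies, the terms of size $|\n U||v|$ cancel to leading order in the equation of $\cR\cdot v$. What remains is still of size $1/t$, but it is H\"older continuous at the scale $\sqrt t$.
\item Hamilton's matrix Harnack inequality \cite{Ham} gives $\n U\leq\frac1{2t}\mathrm{Id}$, and the constant $\frac12$ improves for a doubling weight. The flow of $u$ is therefore a strict contraction in the variable $x/\sqrt t$. It follows that $\cR\cdot v$, in Lagrangian coordinates, has bounded mean oscillation up to a harmless term. The John-Nirenberg inequality and a local form of (\ref{BD}) then bound $v$ in every $L^p$, $p<\infty$.
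\item The same one-sided bound makes a weighted $H^{-1}$ norm of the difference of two effective velocities almost nonincreasing. This gives uniqueness.
\end{itemize}
One-sided bounds on $\n^2\ln h$ were used to control the flow of $U$ by Kim and Milman \cite{KM}. The logarithmic gradient of the heat extension of a doubling weight was studied by Fefferman, Kenig and Pipher \cite{FKP}.

\section{Main results}
For $1\leq p<\infty$ and $r>0$ we set
$$\|f\|_{p,r}=\sup_{x\in\R^N}\Big(\frac1{|B(x,r)|}\int_{B(x,r)}|f|^p\Big)^{\frac1p}.$$
We write $\rho_0(E)=\int_E\rho_0$. We say that $\rho_0\in\cD(K,R)$ if
$$0<\rho_0(B(x,2r))\leq K\rho_0(B(x,r))\qquad\mbox{for all }x\in\R^N,\ 0<r\leq R.$$
We call $\rho_0$ \emph{doubling} if this holds for some $K$ and $R$. It then holds for every $R$, with another $K$.

\begin{definition}\label{def}
A solution on $(0,T]$ with data $(\rho_0,v_0)$ is a pair $(\rho,u)$ with the following properties. The density $\rho$ is positive, continuous and bounded on $(0,T]\times\R^N$. For some $p>N$,
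$$\sup_{0<t\leq T}\big(\sqrt t\,\|u(t)\|_{L^\infty}+\|v(t)\|_{p,\sqrt{\nu t}}\big)<\infty .$$
The system (\ref{eqm}) holds in the sense of distributions, and $(\rho,\rho v)(t)\to(\rho_0,\rho_0v_0)$ in the sense of distributions as $t\to0$.
\end{definition}
We check in the Appendix that such a solution is strong for $t>0$, so that (\ref{NS}) holds almost everywhere.

\begin{theorem}\label{th1}
Let $N\geq2$, $0\leq\rho_0\leq M$ and $v_0\in L^\infty(\R^N)$. Fix $\Lambda>0$ such that $\Lambda\geq\|v_0\|_{L^\infty}$ and $\Lambda^2\geq\max_{[0,2M]}|P'|$.
\begin{enumerate}
\item A solution with data $(\rho_0,v_0)$ exists on some interval $(0,T]$ if and only if $\rho_0$ is doubling. On any such interval there is at most one solution.
\item If $\rho_0\in\cD(K,\nu/\Lambda)$, the solution exists up to the time $T_0=c\,\nu/\Lambda^2$. With $(h,U)$ given by (\ref{quasi}) and $r=\sqrt{\nu t}$, it satisfies for $0<t\leq T_0$ and all $p<\infty$
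\begin{equation}\label{main}
\begin{gathered}
\Big|\ln\frac\rho h\Big|\leq C\frac{\Lambda r}\nu,\qquad |u-U|+r|\n(u-U)|\leq C\Lambda,\\
\|v\|_{p,r}+r^2\|\n^2(u-U)\|_{p,r}\leq C_p\Lambda .
\end{gathered}
\end{equation}
The positive constants $c$ and $C$ depend only on $N$ and $K$, and $C_p$ depends also on $p$.
\item Suppose that $(\rho_0^n,v_0^n)$ and $(\rho_0,v_0)$ satisfy these assumptions with the same $K,M,\Lambda$, and that $(\rho_0^n,\rho_0^nv_0^n)\to(\rho_0,\rho_0v_0)$ weakly-$*$ in $L^\infty$. Then $(\rho^n,u^n,\n u^n)\to(\rho,u,\n u)$ locally uniformly on $(0,T_0]\times\R^N$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every measurable function with $M^{-1}\leq\rho_0\leq M$ belongs to $\cD(2^NM^2,R)$ for all $R$. Nothing is assumed on the size of its jumps or on the set where they occur. One may also multiply such a function by $\min(1,|x_1|^s)$ with $s>0$, or by $e^{-|x|}$. Thus vacuum is allowed on a hyperplane or at infinity. By (\ref{main}), for $t>0$ the density is positive and lies in $W^{1,p}_{loc}$ for all $p<\infty$.
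\end{remark}

\begin{remark}
By (\ref{main}), $m+\nu\n h$ and $u-U$ are bounded. Hence $m\in{\cal E}_{T_0}$, and $u\in{\cal E}_{T_0}$ exactly when $U\in{\cal E}_{T_0}$. The latter holds if $\inf\rho_0>0$, and by \cite{FKP} it holds for every Muckenhoupt $A_\infty$ weight.
\end{remark}

\begin{remark}
When $1/\rho_0\in L^\infty$, the local radial solutions of \cite{H} satisfy Definition \ref{def}. They are therefore unique, even among nonradial solutions. On the other hand, \cite{H} also constructs radial weak solutions whose initial density vanishes on an open set. Part 1 shows that such data lie outside the present class.
\end{remark}

Our second result is global in time.

\begin{theorem}\label{th2}
Assume that $P'>0$ on $(0,\infty)$, and let $K,M\geq1$. There is $\delta>0$, depending only on $N,K,M$ and $P$, with the following property. Let $\nu>0$, $\rho_0\in\cD(K,\nu)$, $\rho_0\leq M$ and $|v_0|\leq M$. Suppose that either
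\begin{itemize}
\item[(a)] $\displaystyle\int_{\R^N}\big(|\rho_0-1|^2+\rho_0|v_0|^2\big)\leq\delta\nu^N$, or
\item[(b)] the data are $\ell$-periodic in each variable with $\ell\leq\delta\nu$, and $\rho_0$ has mean $1$.
\end{itemize}
Then the solution of Theorem \ref{th1} exists for all $t>0$, and $(\rho,u)(t)\to(1,\bar u)$ uniformly as $t\to\infty$. Here $\bar u=0$ in case (a), and $\bar u$ is the mean of $\rho_0v_0$ in case (b).
\end{theorem}

\begin{remark}
Fix $(\rho_0,v_0)$ with $\rho_0,1/\rho_0,v_0\in L^\infty$, either periodic or with $(\rho_0-1,v_0)\in L^2$. Then the solution is global for all sufficiently large $\nu$. For a fixed viscosity, (a) allows jumps of any prescribed size on a set of small measure, and the initial kinetic energy is then infinite. We do not claim global regularity for all data at a fixed viscosity.
\end{remark}

Both theorems come from an estimate for smooth flows. We call data, or a solution, \emph{regular} if $\inf\rho>0$ and $(\rho-\bar\rho,u)$ belongs to every $H^k$, continuously in time. Here $\bar\rho>0$ is a constant, and the domain is $\R^N$ or a torus.

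\begin{theorem}\label{th3}
Let the data be regular and satisfy the assumptions of part 2 of Theorem \ref{th1}. Then the regular solution exists on $[0,T_0]$ and satisfies (\ref{main}).
\end{theorem}

We prove Theorem \ref{th3} in Section \ref{s3}. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s4} and \ref{s5}. The Appendix contains a local regularity lemma.

\section{Proof of Theorem \ref{th3}}\label{s3}
Measuring time, length and velocity in the units $\nu/\Lambda^2$, $\nu/\Lambda$ and $\Lambda$, we assume in Sections \ref{s3} and \ref{s4} that
$$\nu=1,\qquad |v_0|\leq1,\qquad |P'|\leq1\mbox{ on }[0,2M].$$
In this section $\rho_0\in\cD(K,1)$. Constants depend only on $N$, $K$ and the exponents in use. We set
$$\Phi=\ln h,\qquad \psi=\va-\Phi,\qquad w=u-U,$$
so that $v=w+\n\psi$ and $A(u)=A(w)$. We write $G_t$ for the heat kernel, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $[\cdot]_\alpha$ for the H\"older seminorm in $x$. The space with norm $\|\cdot\|_{p,1}$ is $L^p_{ul}$. Note that $\|f\|_{p,r'}\leq C\|f\|_{p,r}$ for $r\leq r'$, and that comparable radii give equivalent norms.

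We use the following classical facts, with $1<p<\infty$ and $0<\alpha<1$.
\begin{itemize}
\item[(F1)] An operator with symbol in $S^{-k}_{1,0}$, $k=0,1,2$, maps $L^p_{ul}$ to $W^{k,p}_{ul}$ and is bounded on $C^\alpha$. The commutator of scalar operators of orders $k$ and $k'$ has order $k+k'-1$. All bounds depend on finitely many symbol seminorms.
\item[(F2)] (Calder\'on, Coifman-Meyer.) If ${\cal T}$ has its symbol in $S^1_{1,0}$, then $[{\cal T},f]$ is bounded on $L^p_{ul}$ with norm at most $C\|f\|_{W^{1,\infty}}$.
\item[(F3)] (John-Nirenberg.) Let a measure be doubling on the subcubes of a cube $Q_0$. If $f$ has mean oscillation at most $B$ on every subcube, then its $L^p$ mean oscillation on $Q_0$ is at most $C_pB$.
\end{itemize}
For (F1) and (F2) in $L^p$ see \cite{St,Ta}. The uniformly local versions follow because the kernels decay rapidly off the diagonal. For (F3) see \cite{CW}.

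\subsection*{The heat flow of a doubling weight}
Iterating the doubling condition up to radius $1$, and then along chains of unit balls, gives $d>0$ such that
\begin{equation}\label{growth}
\rho_0(B(x,\lambda r))\leq C\lambda^de^{d\lambda r}\rho_0(B(x,r))\qquad(r\leq1,\ \lambda\geq1).
\end{equation}

\begin{lemma}\label{heat}
There is $c_0>0$ such that, for $0<t\leq1$ and $k\geq1$,
$$h(t,x)\simeq t^{-\frac N2}\rho_0(B(x,\sqrt t)),\qquad|\n^k\Phi|\leq C_kt^{-\frac k2},\qquad \n U\leq\Big(\frac12-2c_0\Big)\frac{\mathrm{Id}}t .$$
Moreover $h(s,y)\leq Ce^{C|x-y|/\sqrt t}\,h(t,x)$ if $t/2\leq s\leq\min(5t,1)$.
\end{lemma}
\pf The first claim follows from (\ref{growth}). Consider $Z=(y-x)/\sqrt t$ as a random variable under the probability measure $G_t(x-y)\rho_0(y)dy/h(t,x)$. By (\ref{growth}), each moment of $Z$ is bounded independently of $(t,x)$. Hence $|\n^kh|\leq C_kt^{-k/2}h$, which gives the bounds on $\n^k\Phi$. Since $\p_t\Phi=\D\Phi+|\n\Phi|^2=O(1/t)$, the last claim follows too. Next,
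$$\n U=-\n^2\Phi=\frac{\mathrm{Id}}{2t}-\frac{\mathrm{Cov}(Z)}{4t}.$$
For a unit vector $e$, doubling shows that each of the two events $|Z\mp e/2|<1/4$ has probability bounded below. So the variance of $Z\cdot e$ is bounded below.\fin

\begin{lemma}\label{kernel}
Let $q>N$ and $0<s<t\leq1/5$. If $|F|\leq h(s)f$, then
$$|e^{(t-s)\D}\dv F|+|e^{(t-s)L}\dv F|\leq\frac{C\,h(t)}{\sqrt{t-s}}\Big(\frac t{t-s}\Big)^{\frac N{2q}}\|f\|_{q,\sqrt s}.$$
\end{lemma}
\pf We have $e^{\tau L}=e^{\tau\D/2}+\int_{\tau/2}^\tau\n\dv e^{\theta\D}d\theta$. So the kernels $k_\tau$ of both semigroups satisfy $|k_\tau|+\sqrt\tau|\n k_\tau|\leq CG_{2\tau}$, and it suffices to estimate
$$I=\int G_{2(t-s)}(x-y)h(s,y)f(y)\,dy .$$
If $s\leq t/2$, divide $\R^N$ into cubes of side $\sqrt s$. On each cube $h(s)$ is comparable to a constant, and $\sup G_{2(t-s)}(x-\cdot)\leq C\inf G_{4t}(x-\cdot)$. Thus
$$I\leq C\|f\|_{1,\sqrt s}\,h(s+4t,x)\leq C\|f\|_{q,\sqrt s}\,h(t,x).$$
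If $s\geq t/2$, use the last bound of Lemma \ref{heat} and H\"older's inequality on cubes of side $\sqrt t$. Summing over the cubes produces the factor $(t/(t-s))^{N/2q}$.\fin

\subsection*{Estimates on the density and the velocity when $v$ is controlled}
The next statement applies to every solution in the sense of Definition \ref{def}.

\begin{proposition}\label{para}
Let $q>N$ and $\alpha=\frac12(1-\frac Nq)$. There is $c_1\in(0,1)$ with the following property. Suppose that a solution satisfies $\|v(t)\|_{q,\sqrt t}\leq Y$ on $(0,T]$, where $Y\geq1$ and $Y\sqrt T\leq c_1$. Then, on $(0,T]$, we have $h/2\leq\rho\leq2h$ and
\begin{gather}
t^{-\frac12}|\psi|+|w|+t^{\frac12}|\n w|+t^{\frac{1+\alpha}2}[\n w]_\alpha+t\|\n^2w\|_{q,\sqrt t}\leq CY,\label{west}\\
|u|\leq\frac C{\sqrt t},\qquad D(u)\leq\Big(\frac12-c_0\Big)\frac{\mathrm{Id}}t.\label{osl}
\end{gather}
\end{proposition}
\pf Since $L\n=\D\n$, Duhamel's formula for (\ref{eqm}) reads
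\begin{align*}
\rho&=h-\int_0^te^{(t-s)\D}\dv(\rho v)\,ds,\\
m&=-\n h+e^{tL}(\rho_0v_0)-\int_0^te^{(t-s)L}\dv\big(m\odot v+P(\rho)\mathrm{Id}\big)\,ds.
\end{align*}
Regard $v$ as given. By Lemma \ref{kernel}, the integral operator in the first line has norm at most $CY\sqrt T$ for the norm $\sup|\rho|/h$. The same lemma with $h=1$ gives the same bound for the norm $\sup|\rho|$. For small $c_1$, the bounded solution is therefore unique and is given by the Neumann series. Hence $|\rho-h|\leq CY\sqrt t\,h\leq h/2$. In particular $\rho\leq2M$ and $|P(\rho)|\leq2h$.

We treat the second line in the same way, with the norms $\sup\sqrt t|m|/h$ and $\sup\sqrt t|m|$. Since $|e^{tL}(\rho_0v_0)|\leq Ch$, we get $|m|\leq Ch/\sqrt t$, and then $|m+\n h|\leq CYh$. Writing
$$w=\frac{m+\n h}\rho+U\Big(\frac h\rho-1\Big),$$
we obtain the bounds on $\psi$ and $w$. Consequently $\|\n\psi\|_{q,\sqrt t}\leq CY$.

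Fix $\tau\leq T$ and consider $(\rho,\sqrt\tau u)(\tau t,\sqrt\tau x)$, whose pressure law is $\tau P$. On $[\frac12,1]$ it satisfies the assumptions of Lemma \ref{reg} of the Appendix with $\e=CY\sqrt\tau$. This gives the rest of (\ref{west}). Finally (\ref{osl}) follows from (\ref{west}) and Lemma \ref{heat} if $c_1$ is small.\fin

Until the end of the proof of Proposition \ref{RH}, we consider a regular solution which satisfies the assumptions of Proposition \ref{para} with $q=2N$, so that $\alpha=\frac14$. We may assume that $c_1\leq1/(2d)$.

\subsection*{A local BD entropy estimate}
Fix $\tau\leq T$ and $x_0\in\R^N$, and let $\chi=\exp(-\langle(x-x_0)/\sqrt\tau\rangle)$. By (\ref{eqv}) and the mass equation,
\begin{multline*}
\frac12\frac d{dt}\int\chi\rho(1+|v|^2)+\int\chi\rho|A(v)|^2\\
=\frac12\int\rho(1+|v|^2)\,u\cdot\n\chi-\int\rho\,v\cdot A(v)\n\chi-\int\chi\rho P'(\rho)(v-u)\cdot v .
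\end{multline*}
We have $|\n\chi|\leq\chi/\sqrt\tau$ and $|u|\leq C/\sqrt t$. So, for $t\leq\tau$, the right-hand side is at most
$$\int\chi\rho|A(v)|^2+\frac C{\sqrt{t\tau}}\int\chi\rho(1+|v|^2).$$
Gronwall's lemma and (\ref{growth}) give $\int\chi\rho|v|^2(\tau)\leq C\int\chi\rho_0\leq C\rho_0(B(x_0,\sqrt\tau))$. On $B(x_0,\sqrt\tau)$, the density $\rho(\tau)$ is comparable to the mean of $\rho_0$ over this ball. Therefore
\begin{equation}\label{L2}
\|v(\tau)\|_{2,\sqrt\tau}\leq C\qquad(0<\tau\leq T),
\end{equation}
with $C$ independent of $Y$.

\subsection*{A transport equation for the Riesz transform of $v$}
Define the time-dependent operators
$$S=(1-t\D)^{-1},\qquad\cR=\sqrt t\,S^{\frac12}\n,$$
and the scalar function $a=\cR\cdot v$. We have $\sum_i\cR_i^2=S-1$ and $\p_t\cR=\frac1{2t}S\cR$. Since $\D v=\n\dv v+2\dv A(v)$, we recover $v$ from $a$ by
\begin{equation}\label{rec}
v=-\cR a+v^\flat,\qquad v^\flat=S\big(v-2t\dv A(u)\big).
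\end{equation}
Divide (\ref{eqv}) by $\rho$ and apply $\cR\cdot$. The term $\cR\cdot\dv A(u)$ vanishes by antisymmetry. With summation over $i$, we find
\begin{equation}\label{eqa}
D_ta=\frac1{2t}Sa+[u\cdot\n,\cR_i]v_i+\cR\cdot\big(A(u)\n\va-P'(\rho)\n\va\big).
\end{equation}

\begin{lemma}\label{cancel}
We have $\|a\|_{q,\sqrt t}+\|v^\flat\|_{L^\infty}\leq CY$. Moreover $D_ta=e_1+e_2$, where for $q\leq p<\infty$
$$\|e_1\|_{L^\infty}+t^{\frac\alpha2}[e_1]_\alpha\leq\frac{CY}t,\qquad\|e_2\|_{p,\sqrt t}\leq\frac{C_pY}{\sqrt t}\big(Y+\|v\|_{p,\sqrt t}\big).$$
\end{lemma}
\pf Fix $t$. In this proof, derivatives and norms refer to the variable $x/\sqrt t$. Then $S$ and $\cR$ are fixed multipliers of orders $-2$ and $0$. The field $\widetilde U=\sqrt t\,U$ is bounded together with each of its derivatives, and $\|v\|_{L^q_{ul}}+\|w\|_{C^{1,\alpha}}\leq CY$. By (F1) and the embedding $W^{1,q}_{ul}\subset C^\alpha$,
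$$\|a\|_{L^q_{ul}}+\|v^\flat\|_{C^\alpha}\leq CY .$$
Put ${\cal Z}=\widetilde U\cdot\n$. We split the right-hand side of (\ref{eqa}) as follows:
\begin{align*}
t\,e_1&=\tfrac12Sa+[{\cal Z},\cR_i]v_i^\flat-\cR\cdot(A(w)\widetilde U)-[{\cal Z},\cR_i]\cR_ia,\\
\sqrt t\,e_2&=[w\cdot\n,\cR_i]v_i+\cR\cdot\big(A(w)(v-w)-\sqrt t\,P'(\rho)(v-u)\big).
\end{align*}
The operators $[{\cal Z},\cR_i]$ have order $0$. So the first three terms of $te_1$ are bounded by $CY$ in $C^\alpha$. For the last term we use the identity
\begin{equation}\label{null}
2\sum_i[{\cal Z},\cR_i]\cR_i=\Big[{\cal Z},\sum_i\cR_i^2\Big]+\sum_i\big[[{\cal Z},\cR_i],\cR_i\big]=[{\cal Z},S]+\sum_i\big[[{\cal Z},\cR_i],\cR_i\big].
\end{equation}
The right-hand side has order $-1$, so it maps $L^q_{ul}$ to $C^\alpha$. This proves the bound on $e_1$.

For $e_2$, write $[w\cdot\n,\cR_i]v_i=[w_j,\cR_i\p_j]v_i+\cR_i(v_i\dv w)$. The bound follows from (F1), (F2) and $\sqrt t\,|u|\leq C$.\fin

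\subsection*{Gain of integrability on the effective velocity}
The bound on $e_1$ is not integrable at $t=0$. Only the oscillation of $e_1$ between neighbouring particles will matter.

\begin{proposition}\label{RH}
For every $p<\infty$ and $0<\tau\leq T$ we have $\|v(\tau)\|_{p,\sqrt\tau}\leq C_pY$.
\end{proposition}
\pf We may take $p\geq q$. Let $X_t$ be the flow of $u$. It pushes $\rho_0\,dy$ forward to $\rho(t)\,dx$. By (\ref{osl}), $|X_t(y)-y|\leq C\sqrt t$. If $y,y'$ lie in a cube of side $r$, their images at time $r^2$ are thus at distance at most $Cr$. The one-sided bound in (\ref{osl}) then gives
\begin{equation}\label{contr}
|X_t(y)-X_t(y')|\leq Cr\Big(\frac t{r^2}\Big)^{\frac12-c_0}=C\sqrt t\,\Big(\frac{r^2}t\Big)^{c_0}\qquad(r^2\leq t\leq T).
\end{equation}
For a cube $Q$ put $|f|_{p,Q}=(\rho_0(Q)^{-1}\int_Q|f|^p\rho_0)^{1/p}$. We claim that, for any function $f$,
\begin{equation}\label{transfer}
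\begin{gathered}
|f\circ X_t|_{p,Q}\leq C\|f\|_{p,\sqrt t}\quad\mbox{if }\sqrt t\leq\mathrm{side}(Q)\leq\sqrt T,\\
\|f\|_{p,\sqrt t}\leq C\sup_{\mathrm{side}(Q)=\sqrt t}|f\circ X_t|_{p,Q}.
\end{gathered}
\end{equation}
Indeed $X_t(Q)$ lies in a fixed dilate $C'Q$ of $Q$, and $\rho(t)$ is comparable to a constant on each cube of side $\sqrt t$. Hence
$$\int_Q|f\circ X_t|^p\rho_0\leq C\|f\|^p_{p,\sqrt t}\int_{C'Q}\rho(t)\leq C\|f\|^p_{p,\sqrt t}\,\rho_0(C''Q),$$
and doubling gives the first inequality. For the second, the preimage of $B(x,\sqrt t)$ is covered by a bounded number of cubes of side $\sqrt t$, each of mass comparable to $t^{N/2}\rho(t,x)$.

Now write $a(t)\circ X_t=a_1(t)+a_2(t)$, where $a_2(t)=\int_0^te_2(s)\circ X_s\,ds$. Then $\p_ta_1=e_1\circ X_t$. Set
$$I(\tau)=\int_0^\tau\|e_2(s)\|_{p,\sqrt s}\,ds .$$
Let $Q$ be any cube of side $r\leq\sqrt\tau$. By (\ref{transfer}) and Lemma \ref{cancel},
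\begin{equation}\label{early}
|a_2(r^2)|_{p,Q}\leq CI(\tau),\qquad|a_1(r^2)|_{1,Q}\leq C(Y+I(\tau)).
\end{equation}
By Lemma \ref{cancel} and (\ref{contr}),
$$\operatorname*{osc}_Q\big(a_1(\tau)-a_1(r^2)\big)\leq CY\int_{r^2}^\tau\Big(\frac{r^2}t\Big)^{\alpha c_0}\frac{dt}t\leq CY .$$
So, for the measure $\rho_0\,dy$, the mean oscillation of $a_1(\tau)$ is at most $C(Y+I(\tau))$ on every cube of side at most $\sqrt\tau$.

Let $Q_0$ be a cube of side $\sqrt\tau$. By (F3), and by (\ref{early}) with $r=\sqrt\tau$, we get $|a(\tau)\circ X_\tau|_{p,Q_0}\leq C_p(Y+I(\tau))$. We return to $a$ by (\ref{transfer}), and to $v$ by (\ref{rec}) and (F1). This gives
$$\|v(\tau)\|_{p,\sqrt\tau}\leq C_pY+C_pY\int_0^\tau\big(Y+\|v(s)\|_{p,\sqrt s}\big)\frac{ds}{\sqrt s}.$$
The left-hand side is a bounded function of $\tau$ because the solution is regular. Since $Y\sqrt T\leq1$, Gronwall's lemma concludes the proof.\fin

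\subsection*{A uniform lower bound for the lifespan}
By the classical local theory (see \cite{Nash,CMZ,Da2}), regular data generate a regular solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
\begin{equation}\label{blow}
\limsup_{t\to T^*}\big(\|\va(t)\|_{L^\infty}+\|u(t)\|_{W^{1,\infty}}\big)=\infty .
\end{equation}
To see this, suppose that these norms stay bounded and perform the $H^k$ energy estimate on (\ref{equ}). The commutator in the first equation, and the term $D(u)\n\va$ after one integration by parts, involve the products $\n^j\va\,\n^{k-j+1}u$ with $1\leq j\leq k$. By the Gagliardo-Nirenberg inequalities, their $L^2$ norms are at most
$$C\big(\|\va\|_{L^\infty}\|\n^{k+1}u\|_{L^2}\big)^{1-\frac jk}\big(\|\n u\|_{L^\infty}\|\n^k\va\|_{L^2}\big)^{\frac jk}\leq\e\|\n^{k+1}u\|_{L^2}+C_\e\|\n^k\va\|_{L^2}.$$
The other terms obey the usual product and composition estimates. Hence all $H^k$ norms stay bounded, and the solution can be continued.

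For $T<T^*$ let $Y(T)=1+\sup_{0<t\leq T}\|v(t)\|_{2N,\sqrt t}$. This function is continuous, and bounded near $T=0$. Suppose that $Y(T)\sqrt T\leq c_1$. Interpolation between (\ref{L2}) and Proposition \ref{RH} with $p=4N$ gives $Y\leq1+CY^\theta$, where $\theta=\theta(N)<1$. Hence $Y(T)\leq C_*$, with $C_*$ depending only on $N$ and $K$.

By continuity, $Y(T)\leq C_*$ for all $T<T^*$ with $T\leq T_0:=(c_1/2C_*)^2$. Proposition \ref{para} then gives $\frac12\inf\rho_0\leq\rho\leq2M$, and it bounds $\|u\|_{W^{1,\infty}}$ away from $t=0$. So $T^*>T_0$ by (\ref{blow}). The estimates (\ref{main}) follow from Propositions \ref{para} and \ref{RH}, together with the rescaled Lemma \ref{reg} with exponent $p$ for the bound on $\n^2w$. This proves Theorem \ref{th3}.

\section{Proof of Theorem \ref{th1}}\label{s4}
\subsection*{Approximate solutions and compactness}
Let $\rho_0\in\cD(K,1)$. Fix $\bar\rho\in(0,M]$, let $\eta_n=(1+e^{\langle x\rangle-n})^{-1}$, and define
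\begin{equation}\label{approx}
\rho_0^n=\eta_ne^{\D/n}\rho_0+(1-\eta_n)\bar\rho,\qquad\rho_0^nv_0^n=\eta_ne^{\D/n}(\rho_0v_0).
\end{equation}
For periodic data we take $\eta_n=1$ instead. These data are regular, with $\rho_0^n\leq M$ and $|v_0^n|\leq1$, and $(\rho_0^n,\rho_0^nv_0^n)\to(\rho_0,\rho_0v_0)$ weakly-$*$. The class $\cD(K,1)$ is stable under sums and under averages of translates. The functions $\ln\eta_n$ and $\ln(1-\eta_n)$ are $1$-Lipschitz. Therefore $\rho_0^n\in\cD(e^3K,1)$, and Theorem \ref{th3} gives solutions which satisfy (\ref{main}) uniformly on a common interval $(0,T_0]$.

The heat flows $h^n$ converge to $h>0$ locally uniformly for $t>0$. By (\ref{main}) and (\ref{equ}), the functions $\va^n$, $u^n$, their first derivatives in $(t,x)$, and $\n^2u^n$ are locally bounded in $L^\infty_tL^p_x$ for every $p<\infty$. Along a subsequence, $(\rho^n,u^n,\n u^n)$ converges locally uniformly and $v^n$ converges weakly. The limit satisfies (\ref{eqm}) and (\ref{main}).

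Testing (\ref{eqm}) against a fixed function $\zeta\in C_c^\infty(\R^N)$ gives
$$\Big|\int(\rho^n(t)-\rho_0^n)\zeta\Big|+\Big|\int(m^n(t)-m_0^n)\zeta\Big|\leq C_\zeta\sqrt t .$$
Since $\rho v=m+\n\rho$, the limit takes the prescribed data. This proves part 2. The same compactness argument applies to any sequence as in part 3, so part 3 will follow from uniqueness.

\subsection*{The doubling condition is necessary}
Let $(\rho,u)$ be any solution. Then $\|\n\va(t)\|_{p,\sqrt t}\leq C/\sqrt t$ with $p>N$. Morrey's inequality gives
$$\rho(t,y)\leq Ce^{C|x-y|/\sqrt t}\rho(t,x).$$
Let $C_1=1+2\sup\sqrt t\,|u|$. Testing the mass equation with nonincreasing functions of $|y-x|\pm C_1\sqrt t$, we obtain
$$\int_{B(x,r-C_1\sqrt t)}\rho(t)\leq\rho_0(B(x,r)),\qquad\rho_0(B(x,2r))\leq\int_{B(x,2r+C_1\sqrt t)}\rho(t).$$
For small $r$, choose $t$ so that $r=2C_1\sqrt t$. The two integrals of $\rho(t)$ are then positive and comparable. So $\rho_0$ is doubling.

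\subsection*{Uniqueness: the equations for the difference}
Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be two solutions on $(0,T]$ with the same data, and let $p>N$ be admissible for both. We have just seen that $\rho_0$ is doubling. So Proposition \ref{para}, with $q=p$, applies to both solutions on some interval $(0,T_1]$. From now on constants may depend on the two solutions, and we decrease $T_1$ when necessary. Set
$$\sigma=\va_1-\va_2,\qquad\omega=u_1-u_2,\qquad V=v_1-v_2=\omega+\n\sigma,\qquad\pi=H(\va_1)-H(\va_2).$$
Then $|\pi|\leq|\sigma|\leq C\sqrt t$ and $|\omega|\leq C$. We use the weight
$$g=\chi h,\qquad\chi=e^{-\langle x\rangle},\qquad\Theta=\ln g,$$
which satisfies $\int g\leq C$ and $|\n^k\Theta|\leq C_kt^{-k/2}$ for $k\geq1$. Let
$$\beta=\n\va_2-\n\Theta=\n\psi_2+\n\langle x\rangle,\qquad b=\frac{\p_tg+\dv(gu_1)}g=\dv w_1+w_1\cdot\n\Phi-u_1\cdot\n\langle x\rangle .$$
With $D_t=\p_t+u_1\cdot\n$, equations (\ref{equ}) and (\ref{eqv}) give
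\begin{align}
D_t\sigma&=-g^{-1}\dv(g\omega)-\beta\cdot\omega,\label{ds}\\
D_t\omega&=L\omega-\omega\cdot\n u_2+D(\omega)(\n\Theta+\beta)+D(u_1)(V-\omega)-\n\pi,\label{dw}\\
D_tV&=g^{-1}\dv(gA(V))+A(\omega)\beta+A(w_1)(V-\omega)-\omega\cdot\n v_2-\n\pi.\label{dV}
\end{align}
The last equation holds in the sense of distributions, the transport terms being written in divergence form.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and norm of $L^2(g\,dx)$. Put
$$\|y\|_*^2=\|y\|^2+t\|\n y\|^2,\qquad|f|_*=\|f\|_{L^\infty}+\sqrt t\,\|\n f\|_{p,\sqrt t}.$$
The weight $g$ is comparable to a constant on each cube of side $\sqrt t$. Applying the embedding $H^1\subset L^{2p/(p-2)}$ on each such cube and summing, we get
\begin{equation}\label{mult}
\|fy\|\leq C\|f\|_{p,\sqrt t}\,\|y\|_*,\qquad\|fy\|_*\leq C|f|_*\|y\|_* .
\end{equation}
By Lemma \ref{heat} and (\ref{west}), the coefficients satisfy
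\begin{equation}\label{coef}
\|\beta\|_{p,\sqrt t}+\|v_i\|_{p,\sqrt t}\leq C,\qquad|b|_*+|\n w_1|_*\leq\frac C{\sqrt t},\qquad|\n u_i|_*\leq\frac Ct .
\end{equation}

\subsection*{A weighted $H^{-1}$ estimate for $V$}
Let $\kappa\in(0,1]$, to be fixed below. Define $z(t)\in H^1(g\,dx)$ by
\begin{equation}\label{defz}
(z,y)+\kappa t(\n z,\n y)=(V,y)\qquad\mbox{for all }y\in H^1(g\,dx).
\end{equation}
Thus $V=z-\kappa t(\D+\n\Theta\cdot\n)z$. Since $V\in L^2(g\,dx)$, we have $z\in H^2(g\,dx)$. Set
$$\cN=(V,z)=\|z\|^2+\kappa t\|\n z\|^2 .$$
Then $\cN\leq\|V\|^2\leq C$, and $|(V,y)|\leq\sqrt\cN\,\|y\|_*$ for all $y$.

On compact subintervals of $(0,T_1]$, the function $\p_t\Theta$ is bounded, and $\p_t\omega$, $\p_t\sigma$ are bounded in $L^2(g\,dx)$. So $z$ is locally Lipschitz in time with values in $H^1(g\,dx)$. We differentiate $\cN=2(V,z)-\|z\|^2-\kappa t\|\n z\|^2$. The terms containing $\p_tz$ cancel by (\ref{defz}). With $W=|z|^2+\kappa t|\n z|^2$, we obtain for almost every $t$
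$$\cN'=2(V,u_1\cdot\n z)+2(bV+D_tV,z)-\int W\p_tg-\kappa\|\n z\|^2 .$$
Taking $y=u_1\cdot\n z$ in (\ref{defz}) and using (\ref{osl}), we find
\begin{align*}
2(V,u_1\cdot\n z)&=\int g\,u_1\cdot\n W+2\kappa t\int g\,D(u_1)_{jk}\,\p_jz\cdot\p_kz\\
&\leq-\int W\dv(gu_1)+(1-2c_0)\kappa\|\n z\|^2 .
\end{align*}
Therefore
\begin{equation}\label{N1}
\cN'+2c_0\kappa\|\n z\|^2\leq-\int gbW+2(bV+D_tV,z).
\end{equation}

We now insert (\ref{dV}). Its first term contributes $-2(A(V),A(z))$. Applying $A$ to the equation for $z$ gives
$$A(V)=A(z)-\kappa t(\D+\n\Theta\cdot\n)A(z)-\kappa\Gamma,$$
where $|\Gamma|\leq Ct|\n^2\Theta||\n z|\leq C|\n z|$. Hence
$$-(A(V),A(z))\leq-\|A(z)\|^2+C\kappa\|\n z\|\,\|A(z)\|\leq C\kappa^2\|\n z\|^2,$$
with $C$ independent of $\kappa$. We fix $\kappa$ so small that this contribution is absorbed by half of the dissipation in (\ref{N1}). From now on $\|z\|_*\leq C\sqrt\cN$.

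The remaining terms are estimated by (\ref{mult}) and (\ref{coef}):
\begin{align*}
\Big|\int gbW\Big|+|(bV,z)|+|(A(w_1)V,z)|&\leq Ct^{-\frac12}\cN,\\
|(A(\omega)\beta,z)|+|(A(w_1)\omega,z)|&\leq Ct^{-\frac12}\|\omega\|_*\sqrt\cN,\\
|(\omega\cdot\n v_2,z)|=\big|\big(v_2,(\dv\omega+\omega\cdot\n\Theta)z+\omega\cdot\n z\big)\big|&\leq Ct^{-\frac12}\|\omega\|_*\sqrt\cN,\\
|(\n\pi,z)|=|(\pi,\dv z+z\cdot\n\Theta)|&\leq Ct^{-\frac12}\|\sigma\|\sqrt\cN .
\end{align*}
We conclude that
\begin{equation}\label{N2}
\cN'+c\|\n z\|^2\leq Ct^{-\frac12}\big(\cN+\|\omega\|_*\sqrt\cN+\|\sigma\|^2\big).
\end{equation}

\subsection*{Estimates for $\sigma$ and $\omega$}
We multiply (\ref{ds}) by $g\sigma$ and use $(\omega,\n\sigma)=(\omega,V)-\|\omega\|^2$. This gives
$$\frac d{dt}\|\sigma\|^2+2\|\omega\|^2\leq Ct^{-\frac12}\|\sigma\|^2+C(\sqrt\cN+\|\sigma\|)\|\omega\|_* .$$
Next we multiply (\ref{dw}) by $tg\omega$. We use
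$$(L\omega,\omega)\leq-\tfrac12\|\n\omega\|^2+Ct^{-\frac12}\|\n\omega\|\,\|\omega\|,\qquad|(D(u_1)V,\omega)|\leq Ct^{-1}\sqrt\cN\,\|\omega\|_*,$$
and we treat the other terms by (\ref{mult}) and (\ref{coef}). This gives
$$\frac d{dt}\big(t\|\omega\|^2\big)+\frac t2\|\n\omega\|^2\leq C\|\omega\|^2+C\sqrt t\,\|\omega\|_*^2+C(\sqrt\cN+\|\sigma\|)\|\omega\|_* .$$
Let $E=\|\sigma\|^2+\e t\|\omega\|^2$. If $\e$ and $T_1$ are small, the two inequalities yield
$$E'+c\|\omega\|_*^2\leq C\cN+Ct^{-\frac12}E .$$
We divide by $\sqrt t$, add (\ref{N2}) and apply Young's inequality. The function $\cF=\cN+t^{-1/2}E$ then satisfies
\begin{equation}\label{F}
\cF'+c\|\n z\|^2\leq Ct^{-\frac12}\cF\qquad\mbox{on }(0,T_1].
\end{equation}

\subsection*{The initial time and the end of the proof}
We have $E\leq Ct$, so $\cF$ is bounded. By (\ref{F}), $\int_0^{T_1}\|\n z\|^2dt<\infty$. Hence $t\|\n z\|^2\to0$ along a sequence $t_n\to0$. We claim that
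\begin{equation}\label{init}
\cN(t)\leq C\sqrt t\,(1+\|\n z\|).
\end{equation}
Granting this, $\cF(t_n)\to0$. Gronwall's lemma applied to (\ref{F}) gives $\cF=0$, so the solutions coincide on $(0,T_1]$.

To prove (\ref{init}), put $J=\rho_1v_1-\rho_2v_2$ and $y=\chi z$. Then $\cN=\int hV\cdot y$. Since $|hV-J|\leq C\sqrt t\,h(|v_1|+|v_2|)$, it suffices to estimate $\int J\cdot y$. Let $\eta$ be an even mollifier at scale $\sqrt t$. The Cauchy-Schwarz inequality, and the Poincar\'e inequality on balls of radius comparable to $\sqrt t$, give
$$\Big|\int J\cdot(y-\eta*y)\Big|\leq C\sqrt t\,\Big(\int h\chi^{-1}|\n y|^2\Big)^{\frac12}\leq C\sqrt t\,(1+\|\n z\|).$$
The two solutions have the same data. So the conservative form of (\ref{eqv}) gives
$$J(t)=-\dv\int_0^t(F_1-F_2)\,ds,\qquad F_i=\rho_iv_i\otimes u_i-\rho_iA(w_i)+P(\rho_i)\mathrm{Id}.$$
Here $|F_i(s)|\leq Cs^{-1/2}h(s)(1+|v_i|)$. Dividing space into cubes of side $\sqrt s$, we find for $s\leq t$
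$$|\eta*F_i(s)|\leq Cs^{-\frac12}\,G_t*h(s)=Cs^{-\frac12}h(t+s)\leq Cs^{-\frac12}h(t).$$
It follows that $|\int J\cdot\eta*y|\leq C\sqrt t\int h|\n y|\leq C\sqrt t\,(1+\|\n z\|)$. This proves (\ref{init}).

It remains to consider $[T_1,T]$. There, Lemma \ref{reg} with $\Phi=0$ bounds $u_i$ in $W^{1,\infty}$ and $\n^2u_i$ in $L^p_{ul}$, while $\n\va_i$ is bounded in $L^p_{ul}$. We estimate $(\sigma,\omega)$ directly in $L^2(\chi\,dx)$, starting from (\ref{equ}). Since $p>N$,
$$\|\,|\n\va_2|\,\omega\|_{L^2(\chi)}+\|\,|\n^2u_1|\,\omega\|_{L^2(\chi)}\leq\e\|\n\omega\|_{L^2(\chi)}+C_\e\|\omega\|_{L^2(\chi)}.$$
After integrating by parts in the terms $D(u_1)\n\sigma$ and $\n\pi$, we get
$$\frac d{dt}\int\chi(\sigma^2+|\omega|^2)\leq C\int\chi(\sigma^2+|\omega|^2).$$
Thus $\sigma=0$ and $\omega=0$ on $[T_1,T]$. This completes the proof of Theorem \ref{th1}.

\section{Proof of Theorem \ref{th2}}\label{s5}
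Replacing $(\rho,u)$ by $(\rho,u)(\nu t,\nu x)$ reduces the statement to $\nu=1$. In case (b), a Galilean transformation makes $\bar u=0$, at the cost of replacing $M$ by $2M$.

We use the approximation (\ref{approx}) with $\bar\rho=1$. It preserves (b). It also preserves (a), because $\rho_0^n|v_0^n|^2\leq e^{\D/n}(\rho_0|v_0|^2)$ by the Cauchy-Schwarz inequality. So it suffices to prove global bounds for regular solutions which depend only on $N,K,M$ and $P$.

Let $q=2N$ and $\alpha=\frac14$, and apply Theorem \ref{th3} with some $\Lambda\geq1$. For small $\delta$, we have $h\geq\frac12$ on $[T_0/4,T_0]$ in both cases. Hence there is $B_0\geq1$, independent of $\delta$, such that
$$\|\va\|_{L^\infty}+\|u\|_{L^\infty}+\|v\|_{q,1}\leq B_0\qquad\mbox{on }[T_0/4,T_0].$$
Let $B_1\geq2B_0$, to be fixed below. Suppose that $T_0<T<T^*$ and that
\begin{equation}\label{boot}
\|\va\|_{L^\infty}+\|u\|_{L^\infty}\leq2B_0,\qquad\|v\|_{q,1}\leq B_1\qquad\mbox{on }[T_0/4,T].
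\end{equation}
We write $o(1)$ for quantities which tend to $0$ with $\delta$, for fixed $B_1$, uniformly in $T$ and in the solution.

\subsection*{Smallness of the density perturbation and of the velocity}
By Lemma \ref{reg} and Morrey's inequality, $\|u\|_{C^{1,\alpha}}+\|\va\|_{C^\alpha}\leq C(B_1)$ on $[T_0/2,T]$. We claim that
\begin{equation}\label{small}
\|\va\|_{L^\infty}+\|u\|_{W^{1,\infty}}=o(1)\qquad\mbox{on }[T_0,T].
\end{equation}
Consider case (a). We have $\Pi(\rho)\simeq|\rho-1|^2$ for bounded $\rho$, so the initial BD entropy is at most $C\delta$. By (\ref{BD}), there is $t_0\in[T_0/2,T_0]$ at which $\|(\rho-1,v,\n\va)\|_{L^2}^2\leq C\delta$. The energy at time $t_0$ is then at most $C\delta$. By (\ref{energy}), $\|(\va,u)\|^2_{L^2}\leq C\delta$ on $[t_0,T]$. Interpolation with the H\"older bounds gives (\ref{small}).

In case (b), the functions $\rho-1$, $\rho u$ and $\n u$ have mean zero. So $\va$ and each component of $u$ and $\n u$ vanish somewhere in every period cell. They are therefore bounded by $C(B_1)\delta^\alpha$.

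\subsection*{Damping of the effective velocity}
We now freeze the operators of Section \ref{s3} at $t=1$. That is, $S=(1-\D)^{-1}$, $\cR=S^{1/2}\n$ and $a=\cR\cdot v$. Since $\n\va=v-u$, the computation which gave (\ref{eqa}) now gives
$$D_ta+P'(1)a=[u\cdot\n,\cR_i]v_i+\cR\cdot\big(A(u)\n\va+P'(\rho)u-(P'(\rho)-P'(1))v\big).$$
By (F1), (F2), (\ref{boot}) and (\ref{small}), the right-hand side is $o(1)$ in $L^q_{ul}$ on $[T_0,T]$. For $x_0\in\R^N$ let $I(t)=\int e^{-\langle x-x_0\rangle}|a|^q$. Then
$$I'+\big(qP'(1)-o(1)\big)I\leq o(1)\,I^{1-\frac1q}.$$
For small $\delta$, this implies $I(t)\leq\max(I(T_0),1)\leq CB_0^q$. As in (\ref{rec}),
$$v=-\cR a+Su+\n S\va-2S\dv A(u),$$
and the last three terms are $o(1)$ by (\ref{small}). Hence $\|v\|_{q,1}\leq C_2B_0$ on $[T_0,T]$, where $C_2\geq1$ depends only on $N$.

We choose $B_1=2C_2B_0$, and then $\delta$ small. Both inequalities in (\ref{boot}) are then strictly improved. By continuity they hold up to $T^*$, and (\ref{blow}) gives $T^*=\infty$. The compactness argument of Section \ref{s4} now yields a global solution for the original data. It is unique by Theorem \ref{th1}.

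\subsection*{Large time behaviour}
By (\ref{energy}), (\ref{BD}) and weak lower semicontinuity, the solution satisfies
$$\int_{T_0}^\infty\!\!\int\big(|\n u|^2+|\n\va|^2\big)\,dx\,dt<\infty,$$
where the inner integral is over $\R^N$ in case (a) and over a period cell in case (b). By (\ref{boot}), Lemma \ref{reg} and (\ref{equ}), the pair $(\va,u)$ is bounded and uniformly continuous on $[T_0,\infty)\times\R^N$. So any sequence $(\va,u)(t_n+\cdot,x_n+\cdot)$ with $t_n\to\infty$ has a subsequence which converges locally uniformly to a limit independent of $x$. This limit is zero, by the $L^2$ bound in case (a) and by the mean conditions in case (b). This proves Theorem \ref{th2}.

\section*{Appendix}
We take $\nu=1$. We first check that a solution in the sense of Definition \ref{def} is strong for $t>0$. In this paragraph all spaces are local, and $r<\infty$ is arbitrary. Maximal regularity for $\p_t-L$, applied to (\ref{eqm}), gives $m\in L^r_tW^{1,p}_x$. Thus $\p_t\rho\in L^r_tL^p_x$ and $u=m/\rho\in L^r_tW^{1,p}_x$, and (\ref{equ}) holds. Suppose that $\n u\in L^r_tL^s_x$ with $s\geq p$. Then maximal regularity in (\ref{equ}) gives $\n^2u\in L^r_tL^{s_1}_x$, where $\frac1{s_1}=\frac1s+\frac1p$. The Sobolev embedding lowers $\frac1s$ by $\frac1N-\frac1p>0$. After finitely many steps, $\n u\in L^r_tL^\infty_x$ and $\p_tu,\n^2u\in L^r_tL^p_x$.

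The next lemma gives a quantitative bound at each fixed time.

\begin{lemma}\label{reg}
Let $(\rho,u)$ be a strong solution on $I=[t_0-2\tau,t_0]$, with $0<\tau\leq1$. Let $e^\Phi$ solve the heat equation, and suppose that $U=-\n\Phi$ and each of its derivatives are bounded on $I\times\R^N$. The choice $\Phi=0$ is allowed. Put $w=u-U$ and $\psi=\va-\Phi$. Let $q>N$ and $\alpha=\frac12(1-\frac Nq)$. If
$$\|w\|_{L^\infty}+\|\n\psi\|_{q,1}+\|P'(\rho)\|_{L^\infty}\leq\e\leq B\qquad\mbox{on }I,$$
then $\|w(t_0)\|_{C^{1,\alpha}}+\|\n^2w(t_0)\|_{q,1}\leq C\e$. The constant depends only on $N,q,\tau,B$ and the bounds on $U$.
\end{lemma}
\pf The pair $(\Phi,U)$ solves (\ref{equ}) with $H=0$. Subtracting, we get
\begin{gather*}
\p_t\psi=-u\cdot\n\psi-\dv w-w\cdot\n\Phi,\\
\p_tw-Lw=F:=F_0+D(u)\n\psi-\n H(\va),
\end{gather*}
where $F_0=-u\cdot\n w-w\cdot\n U+D(w)\n\Phi$. The second equation is a linear parabolic system for $w$. The coefficients of $\n w$ are bounded in $L^\infty_tL^q_{ul}$, and the other terms are $O(\e)$ in this space. Since $q>N$, interior $L^r_tL^q_x$ estimates with $r$ large show that $w$ and $\n w$ are $O(\e)$ in the parabolic H\"older space of exponent $\alpha$ on $[t_0-\tau,t_0]\times\R^N$. In that space, $F_0=O(\e)$ and $D(u)=O(1)$. Moreover $\p_t\psi$ and $\p_tH(\va)$ are $O(\e)$ in $L^q_{ul}$.

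For the second derivatives, we write
$$w(t_0)=e^{\tau L}w(t_0-\tau)+\int_0^\tau e^{\theta L}F(t_0)\,d\theta+\int_0^\tau e^{\theta L}\big(F(t_0-\theta)-F(t_0)\big)\,d\theta .$$
The multiplier $\n^2\int_0^\tau e^{\theta L}d\theta$ has order $0$. So the second derivatives of the first two terms are $O(\e)$ in $L^q_{ul}$.

Let $D_\theta$ be a mollification of $D(u)(t_0)$ at scale $\sqrt\theta$. It differs from $D(u)(t_0)$ and from $D(u)(t_0-\theta)$ by $O(\theta^{\alpha/2})$, and $|\n D_\theta|\leq C\theta^{-1/2}$. Hence $F(t_0-\theta)-F(t_0)=F^1_\theta+\dv F^2_\theta$, where
$$F^2_\theta=D_\theta\,\big(\psi(t_0-\theta)-\psi(t_0)\big)-\big(H(\va(t_0-\theta))-H(\va(t_0))\big)\mathrm{Id},$$
and $\|F^1_\theta\|_{q,1}\leq C\e\theta^{\alpha/2}$, $\|F^2_\theta\|_{q,1}\leq C\e\theta$. The second derivatives of the third term are therefore bounded in $L^q_{ul}$ by
$$C\e\int_0^\tau\big(\theta^{\frac\alpha2-1}+\theta^{-\frac12}\big)\,d\theta\leq C\e .$$
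This proves the lemma.\fin

\end{document}
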